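\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\LF}{\mathit{LF}}
\newcommand{\BWT}{\mathit{BWT}}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\ISA}{\mathit{ISA}}
\newcommand{\PLCP}{\mathit{PLCP}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\prv}{\mathit{prev}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\opt}{\lceil m\log(\sigma)/w\rceil}

\begin{document}

\title{Optimal-Time Packed Text Indexing in $O(r)$ Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gagie, Navarro, and Prezza showed that a text of length $n$ whose Burrows-Wheeler Transform has $r$ runs can be indexed in $O(r)$ words so that the $\occ$ occurrences of a pattern of length $m$ are located efficiently. Their optimal query times required more space. Nishimoto and Tabei later reached time $O(m\log\log_w\sigma+\occ)$ within $O(r)$ words, where $\sigma$ is the alphabet size and $w=\Omega(\log n)$ is the word size. We give an index of $O(r)$ words that locates in worst-case time $O(\opt+\occ)$, for every alphabet and every pattern length. This is the time needed to read the packed pattern and write the answer. The index also counts in time $O(m)$, and extracts text around bookmarked positions at the rate of one machine word per unit of time. We then show that packed counting is harder than packed locating. Counting in time $O(\opt)$ is possible with $O(rw^\epsilon)$ words for any constant $\epsilon>0$, but it is impossible with $rw^{o(1)}$ words, even in the cell-probe model.
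\end{abstract}

\section{Introduction}

Many of today's largest string collections, such as pangenomes and version histories, consist mostly of near-copies of the same material. An index for such a collection should take space proportional to the distinct material in it, and still answer queries as fast as an uncompressed index. A successful way to measure that material is the number $r$ of equal-letter runs in the Burrows-Wheeler Transform (BWT) \cite{BW94} of the text $T[1..n]$.

The basic queries are to \emph{count} and to \emph{locate} the $\occ$ occurrences of a pattern $P$ of length $m$. If the symbols of $P$ are read one by one, the optimal times are $O(m)$ and $O(m+\occ)$. A word of $w$ bits, however, holds about $w/\log\sigma$ symbols of an alphabet of size $\sigma$. In this \emph{packed} setting the optimal times are $O(\opt)$ and $O(\opt+\occ)$.

M\"akinen et al.~\cite{MNSV10} showed how to count within $O(r)$ words. Gagie, Navarro, and Prezza \cite{GNP18} showed how to locate in that space as well. They also obtained the optimal times with larger structures, whose size they reduced in the journal version \cite{GNP20}. The move structure of Nishimoto and Tabei \cite{NT21} then removed the predecessor searches from the $O(r)$-space index, leaving one rank query per pattern symbol. Table~\ref{tab:related} lists these results, which to our knowledge are the best known in terms of $r$.

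Other work aims at processing several pattern symbols per step. Two-level indexes \cite{DHKS22,HOK24,Gag26} run the backward search on a parse of the text, with large gains in practice. Suffixient arrays \cite{CDG25} and suffix tree path decompositions \cite{BCG26} compare long stretches of $P$ directly with $T$. They use $O(r)$ words on top of a random-access representation of $T$, and may restart the comparison many times. Finally, time $O(m+\occ)$ has been reached within space bounded by other repetitiveness measures \cite{CEKNP21}, which is incomparable with $O(r)$.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{l|c|c}
Index & Space (words) & {\bf Locate time}\\ \hline
Gagie et al.~\cite{GNP18} & $O(r)$ & $O(m\log\log_w(\sigma+n/r)+\occ\log\log_w(n/r))$\\
Gagie et al.~\cite{GNP18} & $O(r\log(n/r))$ & $O(m+\occ)$\\
Gagie et al.~\cite{GNP18} & $O(rw\log_\sigma(n/r))$ & $O(\opt+\occ)$\\
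Gagie et al.~\cite{GNP20} & $O(r\log\log_w(\sigma+n/r))$ & $O(m+\occ)$\\
Gagie et al.~\cite{GNP20} & $O(rw\log_\sigma\log_w(\sigma+n/r))$ & $O(\opt+\occ)$\\
Nishimoto and Tabei \cite{NT21} & $O(r)$ & $O(m\log\log_w\sigma+\occ)$\\
{\bf Theorem~\ref{thm:locate}} & $O(r)$ & $O(\opt+\occ)$\\
\multicolumn{3}{c}{}\\
Index & Space (words) & {\bf Count time}\\ \hline
Gagie et al.~\cite{GNP20} & $O(r\log\log_w(\sigma+n/r))$ & $O(m)$\\
Gagie et al.~\cite{GNP20} & $O(rw\log_\sigma\log_w(\sigma+n/r))$ & $O(\opt)$\\
Nishimoto and Tabei \cite{NT21} & $O(r)$ & $O(m\log\log_w\sigma)$\\
{\bf Theorem~\ref{thm:count}} & $O(r)$ & $O(\min(m,w^6)+\opt)$\\
{\bf Theorem~\ref{thm:countpacked}} & $O(rw^\epsilon)$ & $O(\opt)$\\
{\bf Theorem~\ref{thm:lower}} & $rw^{o(1)}$ & $O(\opt)$ is impossible\\
\end{tabular}
\end{center}
\caption{Earlier and new bounds in terms of $r$. Here $\epsilon>0$ is any constant. The lower bound is for $w=\Theta(\log n)$.}
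\label{tab:related}
\end{table}

Two gaps thus remain. Within $O(r)$ words, even time $O(m+\occ)$ is known only for alphabets of size $w^{O(1)}$. Packed optimal time, on constant alphabets, costs a factor of at least $w$ in space. We determine whether each of the four optimal times can be reached in $O(r)$ words: three can, and one cannot. In detail, our contributions are as follows.

\begin{enumerate}
\item We extract $\ell$ symbols around any of $O(r)$ bookmarked positions in time $O(\lceil\ell\log(\sigma)/w\rceil)$, within $O(r)$ words (Theorem~\ref{thm:extract}). The previous time in this space was $O(\ell)$ \cite{NT21}.
\item We locate in time $O(\opt+\occ)$ within $O(r)$ words (Theorem~\ref{thm:locate}). This is our main result.
\item We count in time $O(m)$ within $O(r)$ words, and in time $O(\opt)$ within $O(rw^\epsilon)$ words (Theorems~\ref{thm:count} and~\ref{thm:countpacked}).
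\item We prove that the factor $w^\epsilon$ cannot be replaced by $w^{o(1)}$. With $O(r)$ words, counting patterns that fit in $O(1)$ words takes $\Omega(\log\log n/\log\log\log n)$ time (Theorem~\ref{thm:lower}).
\end{enumerate}

Contribution 1 marks text positions with a variant of the synchronizing sets of Kempa and Kociumaka \cite{KK19}, who also used them in compressed space \cite{KK20}. We show that jumping from mark to mark is a translation on each of $O(r)$ suffix array intervals, whatever the spacing of the marks. We then extend the move structure \cite{NT21} to these jumps, which are not injective.

Contribution 2 starts from the fact that the lexicographically smallest occurrence of a pattern contains one of $r$ fixed text intervals, which we call cores. This fact also underlies the index of Becker et al.~\cite{BCG26}. The new step is to find the core of a pattern of length $w^{O(1)}$ with $O(1)$ hash lookups. We choose an anchor in the pattern and round both pattern ends towards it, much as constant-time weak prefix search rounds one end \cite{BBPV10}. Only $O(w^{3/4})$ rounded strings arise per core, and each needs only $O(\log w)$ bits, so together they fit in $O(1)$ words. Longer patterns are handled by a backward search over the marks, in the spirit of two-level indexes.

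Contribution 3 finds the smallest and the largest occurrence and subtracts their ranks. Contribution 4 encodes weighted dominance sums in a text with few runs, and combines P\u{a}tra\c{s}cu's butterfly reduction \cite{Pat11} with an encoding argument in the style of cell sampling \cite{Lar12}. Kempa and Kociumaka \cite{KK26} recently proved a trade-off of the same shape for a different problem, suffix array access in compact space.

All our queries are deterministic and always correct. Randomness is used only in the construction, which takes expected polynomial time. We have optimized neither that time nor the constants, which are large. Like the previous $O(r)$-space indexes, ours does not support fast access to arbitrary text positions.

\section{Basic Concepts}

We work on a word RAM with multiplication and division, and words of $w=\Omega(\log n)$ bits. Space is measured in words unless stated otherwise. The text $T[1..n]$, $n\ge2$, ends with a symbol $\$$ that appears nowhere else. A symbol takes $b=\lceil\log\sigma\rceil\le w$ bits, and a packed string stores its symbols consecutively, most significant first. Patterns are indexed from zero, $P=P[0..m)$, and we may assume $1\le m\le n$. We define
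\[ k=\min(\lfloor w/b\rfloor,\,n-1), \]
so that $1\le k\le w$ and $1+m/k=O(\opt)$.

\subsection{Suffix Arrays and the BWT}

We extend $T$ to all integer positions with period $n$, and identify positions modulo $n$ when convenient. The infinite strings $T[x..]$, $1\le x\le n$, are distinct. The \emph{suffix array} $\SA[1..n]$ lists their starting positions in lexicographic order. We call its indices \emph{rows}, and $\ISA[x]$ is the row of position $x$. The rows that start with a given string form an interval.

We have $\BWT[i]=T[\SA[i]-1]$, and $r$ is the number of maximal runs of equal symbols in $\BWT$. The permutation $\LF(i)=\ISA[\SA[i]-1]$ is a translation on each run. We let $\phi(x)=\SA[\ISA[x]-1]$, with $\SA[0]=\SA[n]$, and let $\PLCP[x]<n$ be the length of the longest common prefix of $T[x..]$ and $T[\phi(x)..]$. This length is $0$ if $\ISA[x]=1$.

Occurrences are sought in the extended text. This is harmless: if an occurrence of $P$ crosses from position $n$ to $n+1$, then $P$ has a $\$$ before its end and does not occur in $T[1..n]$. We check this once, on the first occurrence we find.

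We never use that $\$$ is the smallest symbol. Reversing the order of the alphabet reverses the rows, preserves $r$, and exchanges $\phi$ with $\phi^{-1}$. All our structures can therefore be built for the \emph{reversed order} too.

\subsection{Samples and Cores}

A position $s$ is a \emph{sample} if $\ISA[s+1]$ is the first row of a run. There are $r$ samples in $[1..n]$, and $n$ is one of them. The next property is well known \cite{KMP09,GNP18}.

\begin{lemma}\label{lem:phi}
If $s$ is not a sample, then $\ISA[s]>1$, $T[\phi(s)]=T[s]$, $\phi(s+1)=\phi(s)+1$, and $\PLCP[s]=\PLCP[s+1]+1$. Hence, if $[u..v)$ contains no sample, then for all $0\le i<v-u$,
\[ T[\phi(u)+i]=T[u+i] \quad\text{and}\quad \ISA[\phi(u)+i]=\ISA[u+i]-1. \]
\end{lemma}
\begin{proof}
Let $\rho=\ISA[s+1]$. Rows $\rho-1$ and $\rho$ are in the same run, so $\LF(\rho-1)=\LF(\rho)-1=\ISA[s]-1$. Thus $\phi(s)=\SA[\rho-1]-1=\phi(s+1)-1$ and $T[\phi(s)]=\BWT[\rho-1]=T[s]$. The other claims follow. \qed
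\end{proof}

\begin{definition}
A nonempty interval $[x..y)$ is \emph{leading} if $x$ has the smallest row among the occurrences of $T[x..y)$, that is, if $y-x>\PLCP[x]$. The \emph{core} of a sample $s$ is the interval $[s..s+\PLCP[s]+1)$.
\end{definition}

Every substring has exactly one leading occurrence, so distinct leading intervals have distinct contents.

\begin{lemma}[cf.~\cite{BCG26}]\label{lem:core}
An interval is leading if and only if it contains a core. In particular, every substring has an occurrence that contains a sample.
\end{lemma}
\begin{proof}
Cores are leading. If $[x..y)$ is leading, so is $[x..y+1)$. So is $[x-1..y)$, because an occurrence $x'$ of $T[x-1..y)$ with a smaller row would give an occurrence $x'+1$ of $T[x..y)$ with a smaller row than $x$.

Conversely, let $[x..y)$ be leading. If $x$ is a sample, the interval contains its core. Otherwise $y-x>\PLCP[x+1]+1$ by Lemma~\ref{lem:phi}, so $[x+1..y)$ is nonempty and leading, and we continue by induction. \qed
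\end{proof}

\subsection{Data Structures}\label{sec:tools}

We use the following results on $N$ keys or points of $O(1)$ words each.

\begin{description}
\item[Dictionaries.] Exact lookups take $O(1)$ time in $O(N)$ words \cite{FKS84}.
\item[Retrieval.] A minimal perfect hash function takes $O(N+\log w)$ bits and is evaluated in $O(1)$ time \cite{HT01}. We can thus associate a $v$-bit value with each key in $O(Nv+w)$ bits, without storing the keys. The answer on a non-key is arbitrary.
\item[Fusion trees.] Predecessor search takes $O(1+\log_w N)$ time in $O(N)$ words, and the most significant set bit of a word is found in $O(1)$ time \cite{FW93}. By cutting a sorted array into blocks of $w$ keys, each with its own fusion tree, we get \emph{finger search}: given an index at distance at most $D$ from the answer, we find a predecessor in time $O(1+D/w)$.
\item[Grids.] For weighted points in the plane, $O(N)$ words suffice to find the leftmost or rightmost point in a rectangle in time $O(\log N)$ \cite{GNPu12}, and the total weight in a rectangle in time $O(\log^3N)$ \cite{Cha88}.
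\end{description}

The \emph{fingerprint} \cite{KR87} of a string is the pair formed by its length and its value in base $2^b$ modulo a prime $q$. We choose $q$ so that distinct substrings of the extended text, of length at most $n$, have distinct fingerprints. There are at most $n^3$ pairs of equal length to separate, and each excludes at most $nb$ primes. Hence half of the first $2n^4b$ primes work, and $q$ has $O(w)$ bits.

A query starts by computing, in $O(1+m/k)$ time and working space, the values of $P[0..i)$ and $2^{bi}$ modulo $q$ for all multiples $i\le m$ of $k$. Afterwards the fingerprint of any substring of $P$ takes $O(1)$ time. If $P$ occurs in $T$, comparing such fingerprints with those of text substrings is exact.

\begin{lemma}\label{lem:trie}
A set of $N$ text substrings can be stored in $O(N)$ words so that, given a substring $Q$ of a pattern that occurs in $T$, we can in $O(\log N)$ time (i) find the longest stored string that is a prefix of $Q$, if any, and (ii) if $Q$ is a prefix of some stored string, find the lexicographic range of those strings. The same holds for suffixes and colexicographic order.
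\end{lemma}
\begin{proof}
Take the compacted trie of the set, with every stored string ending at a node. Each node keeps its fingerprint, its range, its nearest stored ancestor, and a dictionary of its children by first symbol. Let $v$ be the deepest node that spells a prefix of $Q$. For any node $c$, we test $c$ and its child by the next symbol of $Q$ against the corresponding prefixes of $Q$. This tells in $O(1)$ time whether $c=v$, and otherwise which neighbor of $c$ leads to $v$. A centroid decomposition then finds $v$ in $O(\log N)$ time. Both answers are stored at $v$ or at its child by the next symbol. \qed
\end{proof}

\section{Marking the Text}\label{sec:marks}

In this section we choose text positions in a locally consistent way, so that few of them lie near the samples and only periodic strings avoid them. The construction is a variant of synchronizing sets \cite{KK19}, built from minimizers \cite{SWA03}. We prove the form we need in Lemma~\ref{lem:marks}.

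Fix a \emph{scale} $1\le\tau<n$. A \emph{region} is an inclusion-maximal interval of length at least $3\tau$ whose content has a period of at most $\tau$. Regions cannot contain $\$$. The periodicity lemma \cite{FW65} says that a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. It has these standard consequences.

\begin{itemize}
\item Distinct regions overlap in fewer than $2\tau$ positions. Hence their starts are more than $\tau$ apart, so are their ends, and a position lies in at most three regions.
\item A substring of length at least $2\tau$ of a region has the same smallest period $p$ as the region, and the $p$ rotations of that period are distinct.
\end{itemize}

The \emph{root positions} of a region are the positions congruent modulo $p$ to a start of the lexicographically least rotation of its period.

\begin{lemma}\label{lem:marks}
For any $1\le\tau<n$ and $\Lambda\ge9\tau$ there is a set of positions, called \emph{marks}, with these properties.
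\begin{enumerate}
\item[(a)] Whether $j$ is a mark depends only on its \emph{context} $T[j..j+5\tau)$.
\item[(b)] If the context of $j$ has a period of at most $\tau$, then $j$ is not a mark. If it has no such period, but acquires one when its first or its last symbol is deleted, then $j$ is a mark.
\item[(c)] If $y-x\ge9\tau$ and $[x..y-5\tau]$ contains no mark, then $T[x..y)$ has a period of at most $\tau$.
\item[(d)] For $\ell\in\{9\tau,\Lambda\}$, there are $O(r\ell/\tau)$ pairs of a sample $s\in[1..n]$ and a mark $j$ with $|j-s|\le\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $i$ \emph{periodic} if $T[i..i+3\tau)$ has a period of at most $\tau$. The periodic positions of a region $[u..v)$ are $[u..v-3\tau]$, and the next region starts after $v-2\tau$. So every nonperiodic position belongs to a \emph{window}, meaning an interval of $\tau$ nonperiodic positions. The strings $T[i..i+3\tau)$ within a window are distinct, since a repetition would give a period smaller than $\tau$.

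Order the distinct substrings of length $3\tau$ uniformly at random. In each window, \emph{select} the position whose string comes first. We mark $j$ if $j+\tau$ is selected, and also if the second sentence of (b) requires it. All the windows containing $j+\tau$, with their strings, lie within the context of $j$. This gives (a). Selected positions are nonperiodic, which gives (b).

For (c), let $i\in[x+2\tau..y-5\tau]$. If $i$ were nonperiodic, a position at distance less than $\tau$ from it would be selected, giving a mark in $(i-2\tau..i)$. So all these $i$ are periodic, and a single region $[u..v)$ contains $[x+2\tau..y-2\tau)$, which has length at least $5\tau$. By (b), both $u-1$ and $v-5\tau+1$ are marks. If $u>x$ the first lies in $[x..y-5\tau]$, and if $v<y$ the second does. Hence the region contains $[x..y)$.

For (d), a selected position $i$ comes first among the $\lceil\tau/2\rceil$ positions starting at $i$, or among those ending at $i$, and these positions have distinct strings. This happens with probability at most $4/\tau$. Each region adds at most two marks through (b), at fixed distances from its endpoints. So the expected number of marks within distance $\ell$ of any position is $O(\ell/\tau)$. By Markov's inequality, both bounds in (d) hold together with constant probability. \qed
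\end{proof}

Marks exist, by (c) applied around $\$$. We take $\Lambda=9\tau$ unless we say otherwise. A string $X$ \emph{shows a mark at offset $a$} if $X[a..a+5\tau)$ lies inside $X$ and is the context of a mark. In that case $x+a$ is a mark for every occurrence $x$ of $X$.

\section{Extracting Substrings from Bookmarks}\label{sec:extract}

We now show how to walk along the text one machine word at a time. Lemma~\ref{lem:pieces} describes jumps between marks with $O(r)$ translations, Lemma~\ref{lem:move} performs each jump in constant time, and Theorem~\ref{thm:extract} combines them.

For a mark $j$, let $\nxt(j)$ be the last mark in $(j..j+\tau]$ if there is one, and the first mark after $j$ otherwise. Symmetrically, let $\prv(j)$ be the first mark in $[j-\tau..j)$ if there is one, and the last mark before $j$ otherwise. Two consecutive jumps in the same direction cover more than $\tau$ positions. Each mark has at most $\tau$ preimages under either map. The \emph{span} of $j$ is the interval
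\[ \big[\,\min(\prv(j),j-\tau)\,..\,\max(\nxt(j),j+\tau)+5\tau\,\big). \]
It contains the contexts of all the positions inspected to define both jumps.

\begin{lemma}\label{lem:pieces}
The rows of the marks can be partitioned into $O(r)$ intervals, called \emph{pieces}, with the following properties. The spans of all the marks of a piece have the same content, with the mark at the same offset and the same two jump lengths. The maps $\ISA[j]\mapsto\ISA[\nxt(j)]$ and $\ISA[j]\mapsto\ISA[\prv(j)]$ are translations on each piece.
\end{lemma}
\begin{proof}
Call a mark a \emph{head} if its span contains a sample. If $j$ is not a head, Lemma~\ref{lem:phi} applies to its span: $\phi$ shifts the span onto an equal string and lowers every row by one. By Lemma~\ref{lem:marks}(a), $\phi(j)$ is then a mark whose span is the shifted one, with $\nxt(\phi(j))=\phi(\nxt(j))$ and $\prv(\phi(j))=\phi(\prv(j))$. So we start a piece at the row of each head, and add every other mark to the piece of the preceding row.

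To count the heads, let a sample $s$ lie in the span of $j$. If $j>s+6\tau$, then $\prv(j)\le s<j-\tau$, so $j$ is the first mark after $s$. If $j<s-6\tau$, then $\nxt(j)>s-5\tau>j+\tau$, so $j$ is the last mark not exceeding $s-5\tau$. These cases give at most $2r$ heads. The remaining ones are $O(r)$ by Lemma~\ref{lem:marks}(d). \qed
\end{proof}

The next lemma extends the balancing argument of Nishimoto and Tabei \cite{NT21}, which is for permutations.

\begin{lemma}\label{lem:move}
Let $D\subseteq[1..n]$ be partitioned into $N$ intervals, and let $f:D\to D$ be a translation on each of them, with at most $w$ preimages per value. The partition can be refined into at most $2N$ intervals and stored in $O(N)$ words so that, given $x$ and its interval, we obtain $f(x)$ and its interval in $O(1)$ time.
\end{lemma}
\begin{proof}
The \emph{load} of an interval is the number of interval starts in its image. While some interval has load at least $4w$, split it into two of load at least $2w$ each. Adding the new start does not decrease any load, so after $t$ splits at least $t$ intervals have load at least $2w$. The total load is at most $w(N+t)$. Hence $2wt\le w(N+t)$, and the process stops with $t\le N$.

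Each interval stores its translation and the index of the interval that contains the image of its first element. The interval of $f(x)$ is at most $4w$ indices further, and finger search finds it in $O(1)$ time. \qed
\end{proof}

\begin{theorem}\label{thm:extract}
For any set of $N$ positions, called \emph{bookmarks}, there is a structure of $O(r+N)$ words that, given a bookmark $z$ and a length $\ell$, returns $T[z-\ell..z+\ell)$ in packed form in time $O(1+\ell/k)$.
\end{theorem}
\begin{proof}
Use scale $\tau=k$. The string crossed by a jump has length at most $k$, or else it is $T[j..j')$ for consecutive marks $j<j'$. In the latter case, Lemma~\ref{lem:marks}(c) applied to $[j+1..j'+5k-1)$ shows that $j'-j<9k$ or that $T[j+1..j')$ has a period of at most $k$. So the string is described in $O(1)$ words by its length, its first $9k$ symbols, and the period if needed. Any $k$ consecutive symbols of it are recovered in $O(1)$ time, by reducing their offset modulo the period.

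We store these descriptions for the two jumps of every piece. As $k\le w$, we can apply Lemma~\ref{lem:move} to both maps of Lemma~\ref{lem:pieces}. For each bookmark $z$, with consecutive marks $j\le z<j'$, we store $z-j$, the description of $T[j..j')$, and the rows and intervals of $j$ and $j'$.

A query reads outwards from $z$ to $j$ and $j'$, and then follows $\prv$ and $\nxt$, truncating the last string in each direction. It makes $O(1+\ell/k)$ jumps, each costing $O(1)$ plus the number of words written. \qed
\end{proof}

From now on all the samples are bookmarks. We can thus \emph{verify} whether $P$ occurs at a position $x$ in time $O(1+m/k)$, given any bookmark within distance $m$ of $x$.

\section{Locating in Optimal Time}\label{sec:locate}

The main task is to find one occurrence in time $O(1+m/k)$. We call a pattern \emph{short} if $m\le9w^6$ and \emph{long} otherwise, and treat the two cases in Lemmas~\ref{lem:short} and~\ref{lem:long}. Theorem~\ref{thm:locate} then obtains the remaining occurrences.

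\subsection{Short Patterns}

We will find the core inside the leading occurrence of $P$. We first note that, for a periodic pattern, the core is close to one of the ends.

\begin{lemma}\label{lem:percore}
If $T[x..y)$ has a period $p<n$ and $[x..y)$ contains a core $[s..e)$, then $s<x+p$ or $e>y-p$.
\end{lemma}
\begin{proof}
Otherwise $T[s..e)$ also occurs at $s-p$ and at $s+p$, and $T[s-p..s)=T[s..s+p)$. As the core is leading, $T[s..]$ is smaller than $T[s+p..]$. Prepending $T[s-p..s)$ to both shows that $T[s-p..]$ is smaller than $T[s..]$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:short}
There is a structure of $O(r)$ words that, given a short pattern $P$, in time $O(1+m/k)$ either reports that $P$ does not occur, or returns its leading occurrence $x$ and a sample in $[x..x+m)$.
\end{lemma}
\begin{proof}
Let $B=\lceil w^{1/4}\rceil$ and $L_h=9B^h$. By induction on $h=0,\dots,24$, we handle the patterns of length at most $L_h$. Each level adds $O(r)$ words and $O(1+m/k)$ time, and calls the previous level once. Since $L_{24}\ge9w^6$, this proves the lemma.

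\paragraph{Keys.}
Each level has a family of text intervals called \emph{keys}. A key has length at most $\min(n,L_h)$ and contains a core. Keys are therefore leading, and distinct keys have distinct fingerprints. A retrieval structure maps the fingerprint of each key to the offset and length of a core inside it. This takes $O(\log w)$ bits per key. A dictionary maps the fingerprint of each of the $r$ cores to its sample.

To \emph{try} a substring $X$ of $P$, we retrieve an offset and a length for $X$, and look up the corresponding substring of $P$ in the dictionary. This gives a sample, and thereby a candidate position $x$ for $P$. We accept if the core of that sample lies in $[x..x+m)$ and $P$ is verified to occur at $x$. We reject if any step is undefined. A try takes $O(1+m/k)$ time and has two properties:
\begin{itemize}
\item an accepted $x$ is the leading occurrence of $P$, by Lemma~\ref{lem:core};
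\item the try is accepted if $P$ occurs and $X$ occupies a key within its leading occurrence.
\end{itemize}
It remains to choose few keys, and $O(1)$ substrings to try, so that the second condition is met whenever $P$ occurs.

At level $0$ the keys are all the intervals of length at most $\min(n,9)$ that contain a core, and we try $P$ itself. Now let $L_h<m\le L_{h+1}$, and write $L=L_{h+1}$. We use the marks and regions of scale $\tau=B^h$, with $\Lambda=L=9B\tau$. Note that $9\tau=L_h<n$, as otherwise this level is not needed.

\paragraph{Anchors.}
The \emph{anchors} of a core $[s..e)$ of length at most $L$ are the following positions:
\begin{enumerate}
\item the marks within distance $L$ of $s$;
\item the ends $v$ of regions $[u..v)$ with $|v-s|\le L$;
\item for each region that contains $s$, with smallest period $p$, its root positions within distance $p$ of $s$ or of $e$.
\end{enumerate}
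Over all the cores there are $O(rB)$ anchors of the first kind, by Lemma~\ref{lem:marks}(d). Each core has $O(B)$ of the second kind and $O(1)$ of the third.

Suppose that $P$ occurs, and that its leading occurrence $[x..y)$ contains the core $[s..e)$. We compute at most two offsets $a\in[0..m)$ such that, for one of them, $x+a$ is an anchor of $[s..e)$.

For this purpose each sample stores a fusion tree on the marks within distance $9\tau$ of it. It also stores the endpoints, the period and one root position of each region containing it. This takes $O(r)$ words by Lemma~\ref{lem:marks}(d). Each tree has $w^{O(1)}$ keys, so it answers in $O(1)$ time.

We call level $h$ on $Z=P[0..9\tau)$. If $Z$ does not occur, neither does $P$. Otherwise we get an occurrence $z$ of $Z$ and a sample inside it, whose tree tells whether $[z..z+4\tau]$ contains a mark. There are three cases.

(i) There is such a mark, $z+a$. Then $P$ shows a mark at offset $a$, so $x+a$ is an anchor of the first kind.

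If there is no mark, Lemma~\ref{lem:marks}(c) places the occurrence $z$ inside a region, which is stored with the sample. We thus learn the smallest period $p\le\tau$ of $Z$ and the offsets of its root positions, which depend only on $Z$. We compare $P[0..m-p)$ with $P[p..m)$, word by word, to find the longest prefix $P[0..a)$ with period $p$.

(ii) If $a<m$, then $x+a$ is the end of a region, and hence an anchor of the second kind.

(iii) If $a=m$, then $[x..y)$ lies in a region with smallest period $p$. We take instead the offsets of the first and the last root positions in $[x..y)$. These positions lie in $[x..x+p)$ and $[y-p..y)$. By Lemma~\ref{lem:percore}, one of them is an anchor of the third kind.

\paragraph{Rounding.}
Let $G$ be a constant with $B^{G+1}>L$, and write $\lfloor D\rfloor_i=B^i\lfloor D/B^i\rfloor$. For $d\ge0$, define
\[ R(d)=\bigcup_{i=0}^{G}\,\{\text{multiples of }B^i\text{ in }[d..d+B^{i+1})\}, \]
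a set of size $O(B)$. We claim that
\begin{equation}\label{eq:round}
\text{if } d\le D\le L, \text{ then } \lfloor D\rfloor_i\in R(d) \text{ for some } 0\le i\le G.
\end{equation}
Take the largest $i\le G$ with $\lfloor D\rfloor_i\ge d$, which exists because $i=0$ qualifies. If $i<G$, then $\lfloor D\rfloor_i<\lfloor D\rfloor_{i+1}+B^{i+1}<d+B^{i+1}$. If $i=G$, then $\lfloor D\rfloor_i\le L<d+B^{G+1}$. This proves the claim.

For each core $[s..e)$ and each of its anchors $\alpha$, the keys are the intervals
\[ [\alpha-D'..\alpha+E'),\qquad D'\in R(\max(0,\alpha-s)),\quad E'\in R(\max(0,e-\alpha)), \]
of length at most $\min(n,L)$. They all contain the core. There are $O(rB^3)$ keys, so the retrieval structure takes $O(rw^{3/4}\log w+w)$ bits, which is $O(r)$ words.

For each computed offset $a$ and all $0\le i,j\le G$, the query tries
\[ P\big[\,a-\lfloor a\rfloor_i\;..\;a+\lfloor m-a\rfloor_j\,\big). \]
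Let $\alpha=x+a$ be an anchor of $[s..e)\subseteq[x..y)$. Then $\max(0,\alpha-s)\le a\le L$ and $\max(0,e-\alpha)\le m-a\le L$. By (\ref{eq:round}), one of these $O(1)$ substrings occupies a key, and its try is accepted. If no try is accepted, $P$ does not occur. \qed
\end{proof}

\subsection{Long Patterns}

A long pattern leaves us time for $O(\log r)$ operations per $w^2$ symbols. This is enough for a backward search on the pieces, which counts the occurrences too.

\begin{lemma}\label{lem:long}
There is a structure of $O(r)$ words that, given a long pattern $P$, computes $\occ$ in time $O(m/k)$. If $\occ>0$, it also returns an occurrence and a bookmark within distance $m$ of it.
\end{lemma}
\begin{proof}
We describe the query assuming that $P$ occurs, so that fingerprint comparisons are exact. At the end we verify the occurrence found. If the verification fails, or an earlier step is undefined or exceeds its time bound, then $P$ does not occur and we answer $0$.

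We use scale $\tau=w^2$ and make the heads of all the pieces bookmarks. Note that $m/k\ge m/w>9w^5$ and $\log r=O(w)$.

\paragraph{The last mark.}
Every context of a mark has an occurrence containing a sample, so there are $O(r)$ distinct ones by Lemma~\ref{lem:marks}(d). We keep their fingerprints in a dictionary, and test the offsets $m-5\tau,\dots,m-9\tau$ of $P$ in this order. A success gives the last mark shown by $P$.

If all the tests fail, the last $9\tau$ symbols of $P$ have a smallest period $p\le\tau$, which we compute in $O(\tau)$ time. Word comparisons give the longest suffix $P[u..m)$ with period $p$. If $u>0$, then by Lemma~\ref{lem:marks}(b) the last mark shown by $P$ is at offset $u-1$. If $u=0$, then $P$ is periodic, and we treat it at the end of the proof.

\paragraph{The invariant.}
We maintain an offset $a$ at which $P$ shows a mark, and an interval of rows $[\rho_1..\rho_2]$, such that
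\begin{itemize}
\item every row in $[\rho_1..\rho_2]$ starts with $P[a..m)$, and so is the row of a mark;
\item $\ISA[x+a]\in[\rho_1..\rho_2]$ for every occurrence $x$ of $P$.
\end{itemize}
We also maintain the position $\SA[\rho_1]$. The piece of a row is found by binary search when needed.

Initially $a$ is the last mark shown by $P$. Let $j$ be any occurrence of $Y=P[a..m)$. As $Y$ shows no mark after offset $0$, we have $j+|Y|<\nxt(j)+5\tau$, so this occurrence lies within the span of $j$. By Lemma~\ref{lem:pieces}, the rows starting with $Y$ are a union of whole pieces. We obtain them with Lemma~\ref{lem:trie}(ii) on the strings $T[j..j+n)$ of the heads $j$. Row $\rho_1$ belongs to a head, whose position is stored.

\paragraph{Labels.}
The \emph{label} of a mark $j$ is $T[\min(\prv(j),j-\tau)..j+5\tau)$. It is the same for a whole piece. No label is a proper suffix of another, because the marks that a label shows determine both $j-\prv(j)$ and its own length. We store the distinct labels with Lemma~\ref{lem:trie}, for suffix queries. Each piece becomes a grid point, whose coordinates are its rank in row order and the colexicographic rank of its label, and whose weight is its number of rows.

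Let $Q=P[0..a+5\tau)$. For every occurrence $x$ of $P$, both $Q$ and the label of $x+a$ end at position $x+a+5\tau$, so one of them is a suffix of the other. Lemma~\ref{lem:trie}(i) tells whether some label is a suffix of $Q$.

\paragraph{A backward step.}
Suppose some label is a suffix of $Q$. Then it is the label of $x+a$ for every occurrence $x$. Let $\ell$ be the length of its $\prv$ jump. With the grid, we find the first and last rows $\rho_1'$ and $\rho_2'$ of $[\rho_1..\rho_2]$ that have this label. We replace $\rho_1$ and $\rho_2$ by the images of $\rho_1'$ and $\rho_2'$ under $\prv$, and $a$ by $a-\ell$.

Both rows, and all the rows $\ISA[x+a]$ between them, are preceded by the same string $P[a-\ell..a)$. Prepending it preserves their order, so the invariant is kept. Either $\rho_1'=\rho_1$ or $\rho_1'$ is the row of a head. In both cases we know $\SA[\rho_1']$, and we subtract $\ell$ from it.

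A step takes $O(\log r)$ time, and two consecutive steps decrease $a$ by more than $\tau$. All the steps together take $O((m/\tau)\log r)=O(m/w)$ time.

\paragraph{The final step.}
Suppose no label is a suffix of $Q$. Then $Q$ is a suffix of the label of $x+a$ for every occurrence $x$. Conversely, a row of $[\rho_1..\rho_2]$ whose label ends with $Q$ is preceded by $P[0..a)$, and so gives an occurrence of $P$.

Lemma~\ref{lem:trie}(ii) returns the range of the labels that end with $Q$. Then $\occ$ is the weight of a rectangle, corrected for the at most two pieces that $[\rho_1..\rho_2]$ covers only in part. This takes $O(\log^3r)=O(w^3)$ time. The first qualifying row is $\rho_1$ or the row of a head, so we know its position, and subtracting $a$ gives an occurrence. The last head from which we took a position lies inside this occurrence, and is the required bookmark.

\paragraph{Periodic patterns.}
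Finally, let $P$ have smallest period $p\le\tau$. Each occurrence lies in exactly one region, whose smallest period is also $p$.

Regions have $O(r)$ distinct contents. Indeed, a region together with its two neighboring symbols has an occurrence that contains a sample. That occurrence is again a region with its neighbors, and a sample lies in or next to $O(1)$ regions. For each content $Z$ we store the number $\mu(Z)$ of regions in $[1..n]$ with that content, and we bookmark the start of one of them. We group the contents by the fingerprint of $Z[0..3\tau)$ and by $|Z|$ modulo the smallest period of $Z$. The groups are kept in a dictionary. Each is sorted by length, with suffix sums of $\mu(Z)$ and of $\mu(Z)|Z|$.

Pattern $P$ occurs in $Z$ if and only if there is $d\in[0..p)$ with
\[ Z[0..3\tau)=P[p-d..p-d+3\tau) \quad\text{and}\quad |Z|\ge m+d. \]
This $d$ is unique, and the occurrences are at offsets $d,d+p,\dots$. There are $\lfloor(|Z|-m-d)/p\rfloor+1$ of them, which is an affine function of $|Z|$ once $d$ and $|Z|\bmod p$ are fixed. For each of the $p^2$ choices of these two values, one lookup and one binary search give the contribution of the group to $\occ$. The total time is $O(\tau^2\log r)=O(w^5)$. Any contributing $Z$ gives an occurrence at distance $d$ from its bookmark. \qed
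\end{proof}

\subsection{Reporting the Other Occurrences}

The remaining occurrences are found by following $\phi$ and $\phi^{-1}$ \cite{GNP18} with move structures \cite{NT21}. We only have to enter those structures quickly enough.

\begin{theorem}\label{thm:locate}
Let $T[1..n]$ be a text over an alphabet of size $\sigma$ whose BWT has $r$ runs. There is an index of $O(r)$ words that, given a packed pattern of length $m$, reports its $\occ$ occurrences in worst-case time $O(\opt+\occ)$.
\end{theorem}
\begin{proof}
Cut $[1..n]$ after every sample. By Lemma~\ref{lem:phi}, on each of these $r$ intervals $\phi$ is a translation and $\PLCP$ decreases by one per position. The translation does not wrap around, since $T[\phi(s)]=T[s]\ne\$$ for a non-sample $s$. We apply Lemma~\ref{lem:move} to $\phi$ and store the first $\PLCP$ value of each resulting interval. Each of the $O(r)$ bookmarks stores the index of its own interval.

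Lemma~\ref{lem:short} or Lemma~\ref{lem:long} gives an occurrence $x$, if there is one, and a bookmark within distance $m$ of it. At most $m$ intervals start between the two, so finger search finds the interval of $x$ in time $O(1+m/w)$. We report $x$. Then, while $\PLCP[x]\ge m$, we set $x\leftarrow\phi(x)$ and report it, in $O(1)$ time per step. This lists all the occurrences with rows smaller than that of the initial one. The same structure for the reversed order lists those with larger rows. \qed
\end{proof}

\section{Counting in Optimal Time}\label{sec:count}

Long patterns are already counted by Lemma~\ref{lem:long}. For a short pattern, we apply Lemma~\ref{lem:short} in both alphabet orders. This gives the occurrences with the smallest and the largest row, and these two rows determine $\occ$. So it suffices to compute $\ISA[x]$, in either order, given a sample $s\in[x..x+m)$.

\begin{theorem}\label{thm:count}
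There is an index of $O(r)$ words that counts the occurrences of a packed pattern of length $m$ in time $O(\min(m,w^6)+\opt)$, which is always $O(m)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:move} to $\LF$, and store the row and the interval of every sample. For a short pattern, $\ISA[x]=\LF^{s-x}(\ISA[s])$ takes $O(m)$ time. \qed
\end{proof}

For packed optimal time we use the block decomposition of Gagie et al.~\cite{GNP18}, restricted to the surroundings of the samples and with larger arity.

\begin{theorem}\label{thm:countpacked}
For any constant $\epsilon>0$ there is an index of $O(rw^\epsilon)$ words that counts the occurrences of a packed pattern of length $m$ in time $O(\opt)$.
\end{theorem}
\begin{proof}
Let $B=\lceil w^\epsilon\rceil$, and let $H$ be a constant with $B^H\ge9w^6$. For each sample $s$ and each level $1\le i\le H$, cover $[s-B^i..s+B^i]$ with $2B+1$ blocks of length $B^{i-1}$. Shift each block by $\phi$ for as long as it contains no sample. By Lemma~\ref{lem:phi}, each shift lowers all the rows of the block by one. So the process stops, after some number $t\ge0$ of shifts, at a block that contains a sample $s'$. We store $t$, $s'$, and the offset of $s'$ in that block. For level $0$ we store $\ISA[s-1..s+1]$. The space is $O(rB)$ words.

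Given $x$ within distance $B^i$ of $s$, the block of $x$ yields a position $x'$ within distance $B^{i-1}$ of $s'$, with $\ISA[x]=\ISA[x']+t$. After $H=O(1)$ such steps we reach level $0$. \qed
\end{proof}

\section{A Lower Bound on Counting}\label{sec:lower}

We now show that Theorem~\ref{thm:countpacked} cannot be brought down to the space of Theorem~\ref{thm:locate}. Lemma~\ref{lem:text} encodes weighted dominance sums in a text with few runs, and Theorem~\ref{thm:lower} shows that these sums are hard.

\begin{lemma}\label{lem:text}
Let $(x_1,y_1),\dots,(x_N,y_N)$ be distinct pairs of positive integers, and let $\mu_1,\dots,\mu_N,g\ge1$. Define $Z_i=\mathtt{a}^{x_i}\mathtt{b}^{y_i}\#$ and $T=Z_1^{\mu_1}\cdots Z_N^{\mu_N}\mathtt{c}^g\$$. Then $r=O(N)$, and for $x,y\ge1$ the pattern $\mathtt{a}^x\mathtt{b}^y$ occurs $\sum_{i:\,x_i\ge x,\,y_i\ge y}\mu_i$ times in $T$.
\end{lemma}
\begin{proof}
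The pattern occurs once in each copy of a $Z_i$ with $x_i\ge x$ and $y_i\ge y$, and nowhere else.

By default, a row starting with $\mathtt{a}$ has BWT symbol $\mathtt{a}$, one starting with $\mathtt{b}$ or $\#$ has symbol $\mathtt{b}$, and one starting with $\mathtt{c}$ or $\$$ has symbol $\mathtt{c}$. The defaults form $O(1)$ runs. The exceptions are the first $\mathtt{c}$, and the first $\mathtt{a}$ and first $\mathtt{b}$ of each copy of a $Z_i$.

The first $\mathtt{a}$ of every copy of $Z_i$, except the last copy, starts an occurrence of $Z_iZ_i$. That string has at most one other occurrence, which starts in the last copy of $Z_{i-1}$. So the rows of these positions form at most two intervals. The same holds for the first $\mathtt{b}$, using the string $\mathtt{b}^{y_i}\#Z_i$. The last copies add $2N$ single rows. Hence the exceptions form $O(N)$ intervals. The BWT is constant on each of them, apart from the single $\$$. \qed
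\end{proof}

In the cell-probe model we charge only for the memory cells that a query reads, and the query algorithm may depend on $n$.

\begin{theorem}\label{thm:lower}
Let $w=\Theta(\log n)$ and $f=f(n)\ge1$. Suppose that a deterministic data structure stores every text of length $n$ over five symbols in at most $fr$ cells, and counts the occurrences of every pattern of length at most $\log n$ with at most $t$ probes. Then
\[ t=\Omega\!\left(\frac{\log\log n}{\log(f\log\log n)}\right). \]
\end{theorem}
\begin{proof}
Let $n$ be large, and define
\[ \lambda=\log n,\qquad \beta=\lceil f\log\lambda\rceil^4,\qquad d=\lfloor\log_\beta(\lambda/2)\rfloor,\qquad K=\beta^d,\qquad \omega=\lfloor\lambda/2\rfloor. \]
Note that $fd\le\beta^{1/4}$ and $K\le\lambda/2$. As $t\ge1$, it suffices to derive a contradiction from $t\le d/8$.

\paragraph{The instance.}
The butterfly has nodes $(i,z)$ with $0\le i\le d$ and $z\in[0..\beta)^d$. For $1\le i\le d$, it has an edge of \emph{layer} $i$ from $(i-1,z)$ to $(i,z')$ whenever $z$ and $z'$ agree outside digit $i$. There are $N=dK\beta\le\lambda^3$ edges, and each receives a weight of $\omega$ bits. Every source $(0,u)$ has a unique path to every sink $(d,v)$. A \emph{path query} asks for the total weight of that path.

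We reduce path queries to dominance sums, following P\u{a}tra\c{s}cu \cite{Pat11}. The above edge is on the path from $u$ to $v$ exactly when $u$ agrees with $z$ on digits $i,\dots,d$ and $v$ agrees with $z'$ on digits $1,\dots,i$. Number the sources from $1$ to $K$ in colexicographic order, and the sinks in lexicographic order. The pairs $(x,y)$ whose path uses a given edge then form a rectangle.

By inclusion-exclusion on the corners of these rectangles, the answer for $(x,y)$ is $\sum_{j:\,x_j\ge x,\,y_j\ge y}c_j$. Here the $(x_j,y_j)$ are at most $4N$ distinct points of $[1..K]^2$, which do not depend on the weights, and each $c_j$ is a signed sum of weights with $|c_j|<N2^\omega$.

We apply Lemma~\ref{lem:text} with $\mu_j=c_j+N2^\omega$. The strings $Z_j^{\mu_j}$ have total length $O(\lambda^7\sqrt n)$, so we can choose $g$ to make the length exactly $n$. A path query is answered by counting one pattern of length at most $2K\le\log n$ and subtracting a term that does not depend on the weights. Path queries therefore take $t$ probes to a memory of $S=O(fN)$ cells, where we may assume $S\ge N$.

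\paragraph{Few cells answer many queries.}
Fix the weights. A set of cells \emph{resolves} a path if the query for that path probes only cells of the set. A \emph{routing} is a choice of a perfect matching in every layer, and it consists of $K$ paths. Each layer is a disjoint union of $K/\beta$ complete bipartite graphs, so there are $(\beta!)^{dK/\beta}\ge(\beta/e)^{dK}$ routings.

All the paths of a routing are resolved by one set of at most $Kt$ cells. Since $eS/(Kt)=O(fd\beta)$ is at most $\beta^2$, the number of such sets is at most
\[ (eS/(Kt))^{Kt}\le\beta^{2Kt}\le\beta^{dK/4}. \]
Hence some set $C$ of at most $Kt$ cells resolves all the paths of at least $(\beta^{3/4}/e)^{dK}$ routings.

Call an edge \emph{used} if it lies on a path resolved by $C$, and let $E$ be the largest number of used edges in a layer. A routing resolved by $C$ picks one used outgoing edge at each of the $K$ nodes preceding each layer. By the inequality of arithmetic and geometric means, there are at most $(E/K)^{dK}$ such routings. Therefore $E\ge K\beta^{3/4}/e$.

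\paragraph{The encoding.}
We write down the size of $C$ and the addresses and contents of its cells, in $O(Kt\lambda)=O(K\beta^{1/4}\lambda)$ bits. From this a decoder simulates all the path queries, and learns which ones are resolved and their answers. It can then identify the first layer with $E$ used edges. We also write down the weights of all the edges except those $E$.

Each omitted edge lies on a resolved path. The other edges of that path belong to other layers, so their weights are known, and the omitted weight follows by subtraction. We have thus encoded an arbitrary string of $N\omega$ bits in
\[ N\omega-\Omega(K\beta^{3/4}\lambda)+O(K\beta^{1/4}\lambda) \]
bits. As $\beta$ grows with $n$, this is less than $N\omega$ for large $n$, which is impossible. \qed
\end{proof}

The patterns in Theorem~\ref{thm:lower} fit in $O(1)$ words, so packed optimal time would mean $t=O(1)$. This forces $f=w^{\Omega(1)}$, which matches Theorem~\ref{thm:countpacked} up to the value of the exponent. With $O(r)$ words the bound is $\Omega(\log\log n/\log\log\log n)$, whereas Theorem~\ref{thm:locate} decides in constant time whether the same patterns occur. We leave open the exact additive cost of packed counting in $O(r)$ words, which lies between this bound and that of Theorem~\ref{thm:count}.

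\end{document}
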